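# Dual free energy, exact conversion, and the cost of coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reverse relative entropy between a system and its equilibrium is the excess free energy of a dual ensemble. We show that it is also a cost of making one quantum ensemble exactly from another, and that a single machine can be optimal, up to a constant, for both the ordinary and the dual free energy. For $k$ copies of a target that is diagonal in energy, the overhead on each is bounded if the fuel is also diagonal, and is $\frac12\ln k+O(1)$ if it is not.

---

Let B be an ensemble of a finite quantum system with Hamiltonian $H$ and density matrix $\rho$, next to a bath at inverse temperature $\beta$. Its equilibrium state is $\sigma=e^{-\beta H}/Z\neq\rho$. All ensembles are taken to have full rank. We call an ensemble *incoherent* if its state commutes with its Hamiltonian, and *coherent* otherwise.

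Crooks [1] associates to a classical ensemble a dual $\mathrm B^\star$, with state $\sigma$ and energies $\beta H^\star=-\ln\rho+\text{const}$. The dual relaxes to $\rho$, so the two relative entropies are both excess free energies:

$$
f=D(\rho\|\sigma)=\beta F^{\rm ex}_{\mathrm B},\qquad f^\star=D(\sigma\|\rho)=\beta F^{\rm ex}_{\mathrm B^\star}. \tag{1}
$$

The same holds for density matrices, with $D(\rho\|\sigma)=\operatorname{tr}\rho(\ln\rho-\ln\sigma)$.

Equation (1) refers $f^\star$ to a Hamiltonian that the system does not have, and does not say what can be done with it. Two partial answers are known. The reverse relative entropy limits cooling [2, 3], and it is the zero-rate error exponent of work extraction [4]. Here we determine how much of each free energy it takes to make a prescribed ensemble without error.

A *machine* draws independent units of B, the fuel, one at a time. It may store them and apply any quantum instrument to what it holds. After each step it either draws again or halts with an output. Write $\rho_m=\rho^{\otimes m}$ and $\sigma_m=\sigma^{\otimes m}$, and let $\Phi_m$ be the completely positive map that describes halting after $m$ units. The machine *makes* a target ensemble T, with state $\rho_{\rm T}$ and equilibrium state $\sigma_{\rm T}$, if

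$$
\sum_m\Phi_m(\rho_m)=\rho_{\rm T},\qquad \sum_m\Phi_m(\sigma_m)=\sigma_{\rm T}. \tag{2}
$$

The second equation is the Gibbs-preserving condition [2, 5]. The machine has no free energy of its own to give, so equilibrated fuel must yield an equilibrated product.

Let $N$ be the number of units drawn, with mean $\langle N\rangle$ when the units are in state $\rho$ and $\langle N\rangle_\star$ when they are in state $\sigma$. Duality exchanges the two equations in (2). A machine that makes T from B therefore also makes $\mathrm T^\star$ from $\mathrm B^\star$. It spends free energy $f\langle N\rangle$ on the first task and $f^\star\langle N\rangle_\star$ on the second. Every statement below has a *dual*, obtained by exchanging each state with its equilibrium state, and starred with unstarred quantities.

When $N$ is fixed in advance, exact conversion is constrained by a continuum of Rényi divergences [6, 7]. Random stopping changes this. Morris and Strack [8] found that the two relative entropies give the cost of producing an experiment by watching a diffusion. For classical samples and any finite number of hypotheses, Li and Liu [9] proved exact conversion at rates set by relative entropies, with a remainder of order $\sqrt k$ for $k$ target copies. For quantum samples, the leading-order cost of a sequential test between two states was found in [10, 11].

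We now state the results. Let $g=D(\rho_{\rm T}\|\sigma_{\rm T})$ and $g^\star=D(\sigma_{\rm T}\|\rho_{\rm T})$. Throughout, $C$ is a finite constant that depends **only on the fuel** and may change from line to line.

*If the fuel is incoherent, then for any target*

$$
\hat g\le f\langle N\rangle\le\hat g+C,\qquad \hat g^\star\le f^\star\langle N\rangle_\star\le\hat g^\star+C. \tag{3}
$$

*The lower bounds hold for every machine that makes the target, and one machine satisfies both upper bounds.* Here $\hat g=\operatorname{tr}\rho_{\rm T}\ln(\rho_{\rm T}^{1/2}\sigma_{\rm T}^{-1}\rho_{\rm T}^{1/2})$ is the Belavkin–Staszewski relative entropy [12], which equals $g$ for an incoherent target.

Our main result concerns coherent fuel and an incoherent target. Let $p(y)$ and $q(y)$ be the probabilities of $\rho_{\rm T}$ and $\sigma_{\rm T}$ in a common eigenbasis, and put

$$
a(y)=\max\Big\{0,\ln\frac{p(y)}{q(y)}\Big\},\qquad h_n(x)=\ln\Big(1+\frac{x}{\sqrt{x+n}}\Big).
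$$

*One machine makes the target and satisfies both*

$$
f\langle N\rangle\le g+\tfrac12\sum_yp(y)\ln\big(1+a(y)\big)+C \tag{4}
$$

*and its dual. Every machine that makes the target satisfies, for every real $n\ge1$, both*

$$
f\langle N\rangle\ge g+\sum_yp(y)\,h_n\big(a(y)\big)-\ln\Big[2+\ln\Big(1+\frac gn\Big)\Big]-C \tag{5}
$$

*and its dual.*

Since $h_1(x)\ge\frac12\ln(1+x)$, these bounds agree for every target to within $\ln[2+\ln(1+g)]+C$.

For $k$ copies of a fixed non-equilibrium target they agree to within a constant. Let $g$ and $g^\star$ now refer to one copy. The mean of $a$ is at most $kg+1$, so by concavity the correction in (4) is at most $\frac12\ln(2+kg)$. By Chebyshev's inequality, $a\ge kg/2$ with probability $1-O(1/k)$, so the sum in (5) with $n=k$ is at least $\frac12\ln k-O(1)$. The optimal costs, attained together, are therefore

$$
\boxed{\;f\langle N\rangle=kg+\tfrac12\ln k+O(1),\qquad f^\star\langle N\rangle_\star=kg^\star+\tfrac12\ln k+O(1).\;} \tag{6}
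$$

The coefficient $\frac12$ does not depend on the dimension, the spectrum, or the amount of coherence.

| | incoherent target | coherent target |
|---|---|---|
| incoherent fuel | $kg^\star+O(1)$ | $k\hat g^\star+O(1)$ |
| coherent fuel | $kg^\star+\frac12\ln k+O(1)$ | not determined here |

*Table I. The least dual free energy $f^\star\langle N\rangle_\star$ needed to make $k$ copies of a target exactly. Removing the stars gives the least ordinary free energy.*

We begin the derivation by reducing an incoherent target to two-outcome tests. Let $\gamma(x)=x$ for incoherent fuel and $\gamma(x)=x+\frac12\ln(1+x)$ for coherent fuel. For any $\epsilon,\epsilon^\star\in(0,\frac13]$ we will construct a machine with outputs $\pm$, error probabilities $P_\sigma(+)=\epsilon$ and $P_\rho(-)=\epsilon^\star$, and costs

$$
f\langle N\rangle\le P_\rho(+)\,\gamma\Big(\ln\frac1\epsilon\Big)+C,\qquad f^\star\langle N\rangle_\star\le P_\sigma(-)\,\gamma\Big(\ln\frac1{\epsilon^\star}\Big)+C. \tag{7}
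$$

It is enough to obtain (7) with errors $\epsilon_0\le\epsilon$ and $\epsilon_0^\star\le\epsilon^\star$. To make the errors exact, run that test with probability $\lambda=(1-\epsilon-\epsilon^\star)/(1-\epsilon_0-\epsilon_0^\star)$. Otherwise draw no fuel, and answer $+$ or $-$ with probabilities $\epsilon-\lambda\epsilon_0$ and $\epsilon^\star-\lambda\epsilon_0^\star$. This preserves (7).

Given such tests, set $u(y)=\frac14\min\{p(y),q(y)\}$ and $U=\sum_yu(y)\le\frac14$. Draw $y$ from $(p-u)/(1-U)$ and, independently, $y'$ from $(q-u)/(1-U)$. Run the test with

$$
\epsilon=\frac{(1-U)\,u(y)}{p(y)-u(y)},\qquad \epsilon^\star=\frac{(1-U)\,u(y')}{q(y')-u(y')}. \tag{8}
$$

Output $y$ on $+$ and $y'$ on $-$.

Both errors are at most $\frac13$, and each has mean $U$. With fuel $\rho$, the $+$ branch contributes $p-u$ to the output distribution and the $-$ branch contributes $u$. The output is thus exactly $p$. In the same way it is exactly $q$ with fuel $\sigma$.

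Since $\epsilon\ge\frac3{16}e^{-a(y)}$, and $\gamma$ is increasing and Lipschitz, averaging (7) gives

$$
f\langle N\rangle\le\sum_y\big(p(y)-u(y)\big)\,\gamma\Big(a(y)+\ln\frac{16}3\Big)+C\le\sum_yp(y)\,\gamma\big(a(y)\big)+C. \tag{9}
$$

Also $\sum_y p(y)a(y)=g+\sum_{p<q}p\ln(q/p)\le g+1$. The construction is self-dual, so (7) implies both upper bounds for incoherent targets.

For incoherent fuel the required test is Wald's [13]. We will use his two identities. If $S_m$ is a sum of independent, identically distributed, bounded steps of mean $f$ and variance $v$, and $\theta$ is a stopping time of finite mean, then

$$
\mathbb E S_\theta=f\,\mathbb E\theta,\qquad \mathbb E(S_\theta-f\theta)^2=v\,\mathbb E\theta. \tag{10}
$$

Measure each unit in a common eigenbasis of $\rho$ and $\sigma$, and let $S_m$ be the accumulated log-likelihood ratio. Halt with $+$ when $S_m\ge\ln(1/\epsilon)$, and with $-$ when $S_m\le\ln\epsilon^\star$. The errors are at most $\epsilon$ and $\epsilon^\star$. The overshoot is bounded, so the first identity gives (7).

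A coherent target is then reached through Matsumoto's reverse test [14]. Write

$$
\sigma_{\rm T}^{-1/2}\rho_{\rm T}\sigma_{\rm T}^{-1/2}=\sum_y\lambda_y|y\rangle\langle y|,\qquad q(y)=\langle y|\sigma_{\rm T}|y\rangle,\qquad p(y)=\lambda_yq(y).
$$

Then $D(p\|q)=\hat g$ and $D(q\|p)=\hat g^\star$. Make the classical target $(p,q)$, and on output $y$ prepare $\sigma_{\rm T}^{1/2}|y\rangle\langle y|\sigma_{\rm T}^{1/2}/q(y)$. This makes T and proves the upper bounds in (3).

Conversely, incoherent units can be measured before any machine receives them, with no effect on its behavior. Given $N$ and the $N$ results, the output state is the same for either fuel. By (10), this record has relative entropy $f\langle N\rangle$ whenever that mean is finite. The Belavkin–Staszewski relative entropy cannot increase under a channel [14], so $\hat g\le f\langle N\rangle$. This inequality and its dual complete (3).

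For coherent fuel we must decide when to stop without measuring the units individually. We first build a one-sided *certifier*, which either accepts the hypothesis $\rho$ or gives up. It adapts Ke Li's Gram–Schmidt test [15] from a fixed sample size to a stopping rule.

We may assume that $\sigma$ has an eigenbasis $|j\rangle$ in which the diagonals of $\rho$ and $\sigma$ differ. To arrange this, treat pairs of units as single units, which leaves $f\langle N\rangle$ unchanged. The swap and $\sigma\otimes1$ both commute with $\sigma\otimes\sigma$. If neither distinguished $\rho\otimes\rho$ from $\sigma\otimes\sigma$ in the mean, then $\operatorname{tr}\rho^2=\operatorname{tr}\rho\sigma=\operatorname{tr}\sigma^2$, and hence $\rho=\sigma$. Pairing secures the dual assumption too.

Write $\rho=\sum_xr_x|x\rangle\langle x|$ and $\sigma=\sum_js_j|j\rangle\langle j|$. For strings of labels, $r_x$ and $s_j$ denote products. Under an auxiliary probability $\mathbb P$, let pairs $(x_i,j_i)$ be independent with the Nussbaum–Szkoła distribution $r_x|\langle j|x\rangle|^2$ [16]. Define

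$$
S_m=\sum_{i\le m}\ln\frac{r_{x_i}}{s_{j_i}},\qquad 
\tau=\inf\Big\{m:\sum_{i\le m}\ln\frac{\langle j_i|\rho|j_i\rangle}{s_{j_i}}<0\Big\}. \tag{11}
$$

The steps of $S_m$ have mean $f$ and modulus at most some $c\ge1$.

The walk that defines $\tau$ has bounded steps and positive drift. Hence $\mathbb P(\tau=\infty)=2\delta>0$, and $\mathbb E[\tau;\tau<\infty]\le C$ by Hoeffding's inequality. If the $j_i$ are drawn from $s_j$ instead, the drift is negative and $\tau$ has a finite mean $\bar\tau$.

Take $L$ larger than a fuel-dependent constant, so that in particular $\eta=L^{-1/2}\le\min\{1,f/2\}$ and $L\ge c$. Set

$$
\Lambda=L+\tfrac12\ln L+\ln4,\qquad m_0=\Lambda/f,\qquad L_m=\Lambda+\eta|m-m_0|, \tag{12}
$$

together with $m_1=\lfloor L/c\rfloor$ and $m_2=\lceil2m_0\rceil$. The thresholds satisfy

$$
\sum_me^{-L_m}\le\frac{2e^{-\Lambda}}{1-e^{-\eta}}\le\frac{4e^{-\Lambda}}\eta=e^{-L}. \tag{13}
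$$

The certifier has two stages. After each of the first $m_1$ units, it makes the two-outcome projective measurement, diagonal in the strings $j$, that asks whether $\tau$ has just occurred. If so, it gives up. Passing this stage applies the projector $K$ onto the event $G=\{\tau>m_1\}$, and $K$ commutes with $\sigma_{m_1}$.

For $m_1\le m\le m_2$ and each string $x$ of length $m$, let

$$
|v_{m,x}\rangle=K\,\Pi\big(\sigma_m\le e^{-L_m}r_x\big)|x\rangle, \tag{14}
$$

where $\Pi$ denotes a spectral projector. Let $Q_m$ project onto the span of all $|v_{l,x}\rangle\otimes|j\rangle$ with $m_1\le l\le m$ and $j$ of length $m-l$.

In the second stage the certifier measures $Q_m$ at each of these times. It accepts at the first positive result, and gives up if there is none by $m_2$. Because $Q_m\ge Q_{m-1}\otimes1$, passing the first stage and then getting only negative results through time $m$ has Kraus operator $(1-Q_m)K$.

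Suppose the fuel is $\sigma$. By Markov's inequality, the mean number of units drawn is at most $(1+m_2/m_1)\bar\tau\le C$. The acceptance probability is $\operatorname{tr}Q_{m_2}K\sigma_{m_2}K\le\operatorname{tr}Q_{m_2}\sigma_{m_2}$.

Each spanning vector $|v_{l,x}\rangle\otimes|j\rangle$ lies in the spectral subspace $\sigma_{m_2}\le e^{-L_l}r_xs_j$. Orthonormalize these vectors in increasing order of that bound, dropping dependent ones. Each resulting unit vector stays in its own spectral subspace. Therefore

$$
\operatorname{tr}Q_{m_2}\sigma_{m_2}\le\sum_{l,x,j}e^{-L_l}r_xs_j\le e^{-L}. \tag{15}
$$

Now suppose the fuel is $\rho$. Since $|v_{m,x}\rangle$ lies in the range of $Q_m$,

$$
\sum_xr_x\big\|(1-Q_m)K|x\rangle\big\|^2\le\sum_xr_x\big\|K|x\rangle-|v_{m,x}\rangle\big\|^2=\mathbb P(G,\ S_m<L_m). \tag{16}
$$

For $m\ge m_2$ we have $fm-L_m=(f-\eta)(m-m_0)\ge fm/4$. Applying Chebyshev's inequality at $m_2$, the acceptance probability $\chi$ obeys

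$$
\chi\ge\mathbb P(G)-C/L\ge\delta. \tag{17}
$$

To bound the consumption, define a stopping time $\theta$ equal to $\tau$ outside $G$, and to the first $m$ with $S_m\ge L_m$ on $G$. In the latter case $\theta>m_1$, since $S_m\le cm$. Hoeffding's inequality for $m\ge m_2$ shows that $\mathbb E\theta\le CL$. Summing the probabilities that $N>m$ and using (16),

$$
\begin{aligned}
\langle N\rangle&\le\mathbb E\min\{\tau,m_1\}+\sum_{m\ge m_1}\mathbb P(G,\ S_m<L_m)\\
&\le\mathbb E\theta+\sum_{i\ge1}\mathbb P(S_i<\eta i)\le\mathbb E\theta+C.
\end{aligned} \tag{18}
$$

The last sum bounds the number of later times spent below the threshold. It is bounded uniformly in $L$ because $\eta\le f/2$.

On $G$ the overshoot satisfies $0\le S_\theta-\Lambda\le\eta|\theta-m_0|+c+1$. Consequently

$$
(f-\eta)\,|\theta-m_0|\le|S_\theta-f\theta|+c+1 .
$$

The second identity in (10) gives $\mathbb E|S_\theta-f\theta|\le C\sqrt L$, so $\eta\,\mathbb E[\,|\theta-m_0|;G\,]\le C$. The first identity, with (17) and (18), now gives

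$$
f\langle N\rangle\le\mathbb ES_\theta+C\le c\,\mathbb E[\tau;\tau<\infty]+\Lambda\,\mathbb P(G)+C\le\chi\Lambda+C. \tag{19}
$$

The two-sided test runs in independent rounds. In each round a fair coin selects either this certifier, at level $L$, or its dual, at level $L^\star$. The test halts at the first acceptance, with output $+$ or $-$ respectively.

With fuel $\rho$, the dual certifier has bounded mean consumption and accepts with some probability $\chi'\le e^{-L^\star}$. Summing over rounds,

$$
P_\rho(-)=\frac{\chi'}{\chi+\chi'}\le\frac{e^{-L^\star}}\delta,\qquad 
f\langle N\rangle\le\frac{\chi\Lambda+C}{\chi+\chi'}\le P_\rho(+)\,\Lambda+\frac C\delta. \tag{20}
$$

The dual estimates hold as well. Choose $L=\ln(1/\epsilon)+C_0$ and $L^\star=\ln(1/\epsilon^\star)+C_0$, with $C_0$ a large enough fuel-dependent constant. The errors are then at most $\epsilon$ and $\epsilon^\star$, and $\Lambda\le\gamma(\ln(1/\epsilon))+C$. This proves (7), and hence (4).

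It remains to show that no machine avoids the logarithm. The physical picture is that $m$ coherent units form a clock with about $\sqrt m$ distinguishable readings [17], which an incoherent output cannot retain. The proof uses complex interpolation, in the manner of the recoverability inequalities of [18, 19], with weights chosen to handle the random stopping time.

Take any machine and force it to halt by time $M$, with a fixed output if it has not finished. Measure the output in the basis $y$. The outcomes $\alpha=(m,y)$ have positive operators $E_\alpha$ on $m$ units, with $\sum_\alpha E_\alpha\otimes1=1$ on $M$ units. Discard those that vanish. Put $p_\alpha=\operatorname{tr}E_\alpha\rho_m$, $q_\alpha=\operatorname{tr}E_\alpha\sigma_m$ and $w_m=e^{h_n(m)}$, and define

$$
\varphi(z)=\sum_\alpha\Big(\frac{w_mp_\alpha}{q_\alpha}\Big)^{z}\operatorname{tr}\big[E_\alpha\,\rho_m^{1-z}\sigma_m^{z}\big]. \tag{21}
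$$

This function is entire and bounded on the strip $0\le\operatorname{Re}z\le\frac12$, and $\varphi(0)=1$.

Let $X_m=\rho_m(\ln\rho_m-\ln\sigma_m-mf)$. Tracing out the last unit takes $X_m$ to $X_{m-1}$, so $\sum_\alpha\operatorname{tr}E_\alpha X_m=\operatorname{tr}X_M=0$. It follows that

$$
\varphi'(0)=\sum_\alpha p_\alpha\ln\frac{p_\alpha}{q_\alpha}+\langle h_n(N)\rangle-f\langle N\rangle. \tag{22}
$$

On the left edge of the strip, the Cauchy–Schwarz inequality gives $|\varphi(it)|\le\sum_\alpha\sqrt{p_\alpha p'_\alpha}\le1$. Here $p'_\alpha$ are the outcome probabilities for fuel in the state $\sigma^{-it}\rho\,\sigma^{it}$. For such a function, Hirschman's three-lines theorem [19, 20] states that for $0<\kappa<1$,

$$
\ln|\varphi(\kappa/2)|\le\kappa\int\mu_\kappa(t)\ln|\varphi(\tfrac12+it)|\,dt,\qquad \mu_\kappa(t)=\frac{\sin\pi\kappa}{\kappa\,(\cosh2\pi t+\cos\pi\kappa)},
$$

where $\mu_\kappa$ is a probability density. Apply Jensen's inequality, divide by $\kappa/2$, and let $\kappa\to0$:

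$$
\varphi'(0)\le\ln\int\mu(t)\,|\varphi(\tfrac12+it)|^2\,dt,\qquad \mu(t)=\frac{\pi}{1+\cosh2\pi t}. \tag{23}
$$

Coherence enters on the right edge. Since $\rho$ and $\sigma$ do not commute, there is an operator $J=|j\rangle\langle j'|$ with $s_j\ne s_{j'}$ and $\zeta=\operatorname{tr}\rho J\ne0$. It rotates as $\sigma^{-it}J\sigma^{it}=e^{i\omega t}J$, with $\omega\neq0$. Let $J_m$ be the sum of $J$ over $m$ units, write $|Y|^2=Y^\dagger Y$, and set

$$
Y_m=J_m-m\zeta,\qquad \Gamma_m=1+\frac{|Y_m|^2+m}{m+n}. \tag{24}
$$

At $z=\frac12+it$, the trace in (21) is the Hilbert–Schmidt inner product of $\Gamma_m^{1/2}\rho_m^{1/2+it}E_\alpha^{1/2}$ and $\Gamma_m^{-1/2}\sigma_m^{1/2+it}E_\alpha^{1/2}$. With the notation $\widetilde E=\rho_m^{1/2+it}E\rho_m^{1/2-it}$, Cauchy–Schwarz yields

$$
|\varphi(\tfrac12+it)|^2\le\Big(\sum_\alpha\operatorname{tr}\widetilde E_\alpha\Gamma_m\Big)\Big(\sum_\alpha\frac{w_mp_\alpha}{q_\alpha}\operatorname{tr}\big[\sigma_m^{1/2}E_\alpha\sigma_m^{1/2}\,\sigma_m^{-it}\Gamma_m^{-1}\sigma_m^{it}\big]\Big). \tag{25}
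$$

We bound the first factor uniformly in $t$. Let $R_m$ be the positive operator on $m$ units for the event $N>m$, so that $\widetilde R_{m-1}\otimes\rho=\widetilde R_m+\sum_y\widetilde E_{m,y}$. Put $\xi_m=\operatorname{tr}\widetilde R_m|Y_m|^2\ge0$, with $\xi_0=0$. Because $\operatorname{tr}\rho(J-\zeta)=0$ and $\operatorname{tr}\rho|J-\zeta|^2\le1$,

$$
\sum_y\operatorname{tr}\widetilde E_{m,y}|Y_m|^2\le\xi_{m-1}-\xi_m+P_\rho(N\ge m).
$$

Divide by $m+n$ and sum over $m\ge1$. The weights decrease, so summation by parts shows that the $\xi$ terms contribute at most zero. Thus

$$
\sum_\alpha\operatorname{tr}\widetilde E_\alpha\Gamma_m\le2+\Big\langle\sum_{m=1}^N\frac1{m+n}\Big\rangle\le2+\ln\Big(1+\frac{\langle N\rangle}n\Big). \tag{26}
$$

We bound the second factor on average over $t$. Like any contraction, $J$ has a unitary dilation, $J=V^\dagger WV$ with $V$ an isometry and $W$ unitary. The sum $W_m$ of $W$ over $m$ units is a normal operator. With $V_m=V^{\otimes m}$ and any complex $\lambda$,

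$$
V_m^\dagger|W_m-\lambda|^2V_m=|J_m-\lambda|^2+\sum_{i\le m}(1-J^\dagger J)^{(i)}\le|J_m-\lambda|^2+m.
$$

Inversion reverses the operator order, and $(V_m^\dagger XV_m)^{-1}\le V_m^\dagger X^{-1}V_m$ for $X>0$. Therefore

$$
\sigma_m^{-it}\Gamma_m^{-1}\sigma_m^{it}\le V_m^\dagger\Big(1+\frac{|W_m-m\zeta e^{-i\omega t}|^2}{m+n}\Big)^{-1}V_m. \tag{27}
$$

Since $W_m$ is normal, the average of the right side can be taken one eigenvalue $\lambda$ at a time. For $b,r>0$,

$$
\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,\frac{b^2}{b^2+|\lambda-re^{i\vartheta}|^2}=\frac{b^2}{\sqrt{[b^2+(|\lambda|-r)^2]\,[b^2+(|\lambda|+r)^2]}}\le\frac br .
$$

Under $\mu$, the angle $\omega t$ has a bounded density modulo $2\pi$. Taking $b^2=m+n$ and $r=m|\zeta|$, and noting that $\Gamma_m\ge1$, we obtain

$$
\int\mu(t)\,\sigma_m^{-it}\Gamma_m^{-1}\sigma_m^{it}\,dt\le\min\Big\{1,\frac{C\sqrt{m+n}}m\Big\}\le\frac{1+C}{w_m}. \tag{28}
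$$

The second factor in (25) thus has mean at most $1+C$.

Now combine (22), (23), (25), (26) and (28). Forgetting $m$ can only lower the relative entropy in (22). As $M\to\infty$ the output distributions converge to $p$ and $q$, and the averages over $N$ converge monotonically. We arrive at a strengthening of Wald's inequality, valid whenever the fuel is coherent:

$$
g+\langle h_n(N)\rangle\le f\langle N\rangle+\ln\Big[2+\ln\Big(1+\frac{\langle N\rangle}n\Big)\Big]+C. \tag{29}
$$

To express the corrections through the target, choose $c\ge1$ with $\rho\le e^c\sigma$. Then $p_\alpha\le e^{cm}q_\alpha$, and so

$$
\big\langle\max\{0,a(y)-cN\}\big\rangle\le\Big\langle\frac{p(y)}{q(y)}e^{-cN}\Big\rangle\le1.
$$

The function $h_n$ is increasing and 1-Lipschitz, and $h_n(cx)\le h_n(x)+\ln c$. Hence $\sum_yp(y)h_n(a(y))\le\langle h_n(N)\rangle+1+\ln c$.

If $f\langle N\rangle\le2g+1$, we may replace $\langle N\rangle$ by $g$ inside the double logarithm in (29) at the price of a constant, which gives (5). Otherwise (5) is immediate, since $\sum_y p(y)h_n(a(y))\le\sum_y p(y)a(y)\le g+1$. The dual of a coherent ensemble is coherent, so the dual bound follows too. This completes the proof.

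The bounds have a direct consequence for the third law. Let the target be a two-level system with gap $\Delta$, cooled to inverse temperature $\beta'\to\infty$. Its excited population at the bath temperature is $q_1=(1+e^{\beta\Delta})^{-1}$. Then $g\le\ln2$, whereas $g^\star=q_1\beta'\Delta+O(1)$. The dual function $a^\star$ vanishes on the ground state and equals $\beta'\Delta+O(1)$ on the excited state. For coherent fuel, (4) and the duals of (4) and (5), with $n=1+g^\star$, give the optimal costs

$$
\langle N\rangle=O(1),\qquad f^\star\langle N\rangle_\star=q_1\Big(\beta'\Delta+\tfrac12\ln(\beta'\Delta)\Big)+O(1). \tag{30}
$$

For incoherent fuel the logarithm is absent. Arbitrarily low temperatures can thus be reached with bounded mean consumption, and only the dual cost diverges. The leading term is the bound of Wilming and Gallego [3], who attain it asymptotically with a fixed number of incoherent units and a catalyst. Equation (30) uses no catalyst and is exact up to a constant.

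The same bounds determine the sample cost of sequential quantum hypothesis testing. A test with errors $\epsilon,\epsilon^\star\le\frac13$ makes the target $p=(1-\epsilon^\star,\epsilon^\star)$, $q=(\epsilon,1-\epsilon)$. For noncommuting $\rho$ and $\sigma$, (7) and (5) with $n=1+g$ show that the optimum is

$$
D(\rho\|\sigma)\,\langle N\rangle=(1-\epsilon^\star)\Big(\ln\frac1\epsilon+\frac12\ln\ln\frac1\epsilon\Big)+O(1). \tag{31}
$$

This holds uniformly in both errors and is attained together with its dual. It refines the leading-order results of [10, 11], even against machines with unlimited quantum memory. The second term is absent for commuting states. In that respect it differs from the logarithmic correction for tests of fixed length [21], which is already present classically.

We have shown that the dual free energy of [1] is the cost of an exact conversion, on the same footing as the ordinary free energy. It is counted by running the machine on equilibrated fuel, so the dual Hamiltonian need never be built.

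Three questions remain open. We have not determined the cost when fuel and target are both coherent. For general incoherent targets, a doubly logarithmic gap separates (4) from (5). Finally, our machines preserve the Gibbs state but need not be energy-conserving thermal operations, a distinction that matters in the presence of coherence [4, 5]. The lower bounds apply to that smaller class as well, but we do not claim that it attains them.
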